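# Bott-Samelson Towers and Smooth Configuration Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract**

Magyar identified the Bott-Samelson variety of a reduced word with the closure of the $B$-orbit of a torus-fixed point in a product of flag varieties. We determine how far this identification extends, and prove a converse.

For a simply-laced reductive group $G$, every smooth subvariety of a product of flag varieties that is stable under the diagonal action of $B$ is a *Bott-Samelson tower*: an iterated bundle in which each new coordinate is chosen incident to a partial flag made of earlier ones. It is cut out, as a scheme, by pairwise incidence conditions. For arbitrary $G$, the same classification holds among the varieties defined by incidences. An explicit condition on roots, extending reducedness of a word, decides which orbit closures are towers.

For $GL(n)$, we compute the tangent space of every configuration variety at its most degenerate point, and characterize the subset families with smooth configuration variety. The characteristic is arbitrary.

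## Introduction

A word ${\bf i}=(i_1,\dots,i_l)$ in the simple reflections of a reductive group $G$ determines a Bott-Samelson variety $Z_{\bf i}$, built from $l$ successive $\mathbb P^1$-bundles. Magyar [M, Theorem 1] proved that for a reduced word it is an orbit closure:
$$
Z_{\bf i}\cong\overline{B\cdot(s_{i_1}\widehat P_{i_1},\ s_{i_1}s_{i_2}\widehat P_{i_2},\ \dots)}\ \subset\ G/\widehat P_{i_1}\times\dots\times G/\widehat P_{i_l},
$$
where the $\widehat P_i$ are the maximal parabolic subgroups. For $GL(n)$ he described it by inclusions between subspaces [M, Theorem 7]. The orbit closure of an arbitrary torus-fixed point is called a configuration variety. Schubert varieties and the space of triangles are examples, so these varieties are often singular. Which of them share the structure of $Z_{\bf i}$?

Inside one flag variety the answer is known. Smooth Schubert varieties of type $A$ are iterated Grassmannian bundles (Ryan [Ry], Wolper [W]) and are defined by inclusions (Gasharov and Reiner [GR]). Richmond and Slofstra [RS] extended the bundle structure to all finite types, using the Weyl group combinatorics of Billey and Postnikov [BP]. In products of flag varieties, many smooth towers have been constructed, for instance in [V], [EPTY] and [HJO]. A converse is a different problem there, since $B$ generally has infinitely many orbits.

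Our first result is this converse. *If $G$ is simply laced, a $B$-stable subvariety of a product of flag varieties is smooth if and only if it is a Bott-Samelson tower.* The variety need not have a dense orbit. The proof is uniform in types $D$ and $E$ and does not use the classification of smooth Schubert varieties, which it contains in simply-laced type.

Towers may branch. For example, choose in $\mathbb P^3$ a line, then two points on it, then two planes through it. Finally, for each of the four pairs of a point and a plane, choose a line through the point in the plane. This tower is a smooth configuration variety of dimension 12 whose subset family lies in the chamber family of no word.

Secondly, for every $G$ we replace the reduced word in Magyar's theorem by a condition on the fixed point which is both necessary and sufficient for its orbit closure to be a tower.

Thirdly, we make the results explicit for $GL(n)$. There smoothness is governed by lattices without crowns, and can also be tested by one numerical equality. The equations conjectured in [M, Conjecture 8] hold scheme-theoretically for all smooth configuration varieties. Huang, Jiang and Oblomkov [HJO, Theorem 5.14] show that the flag varieties of their "tame" posets are iterated Grassmannian bundles, and ask whether other posets can give smooth varieties for all dimension vectors. We show that smoothness for a single strictly increasing dimension vector already forces such a bundle structure.

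Every group with a multiple bond has a smooth configuration variety which is not a tower (Sec 5). For such groups we classify only the smooth varieties defined by incidences.

Several of our tools have earlier sources. The reduction to the $B$-fixed point is used in [M], and fixed loci of subtori are the pattern maps of [BB]. The projectors of Sec 3.1 generate a left regular band, and the topological study of such semigroups in [MSS] suggested Proposition 8(b). The choice made in Proposition 10 imitates maximum cardinality search for chordal graphs [TY].

**Note.** Sections 2 and 3 prove the two halves of the classification. A reader who wants only the criteria for $GL(n)$ can pass from Sec 1.2 to Sec 4.

**Contents.** **1.** Bott-Samelson towers: 1.1 Three constructions, 1.2 Isomorphism theorem, 1.3 Fixed loci. **2.** Smooth incidence schemes: 2.1 Forests, 2.2 Convex sets, 2.3 Building the tower. **3.** Tangent spaces: 3.1 Type $A$, 3.2 Simply-laced groups. **4.** The case of $GL(n)$: 4.1 Posets, 4.2 Subset families. **5.** Appendix: Multiple bonds. References.

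## 1 Bott-Samelson towers

### 1.1 Three constructions

Let $G\supset B\supset T$ be a connected reductive group over an algebraically closed field $\mathbb F$, with a Borel subgroup and a maximal torus. Let $S$ be the Dynkin diagram. For $i\in S$ we have the simple root $\alpha_i$, the reflection $s_i$, the fundamental weight $\varpi_i$ and the maximal parabolic $\widehat P_i\supset B$. Fix a Weyl-invariant inner product on weights.

We write $[i,j]$ for the path from $i$ to $j$ in $S$, endpoints included. A *window* is a nonempty connected subset of $S$. The support of a positive root is a window, and the sum of the simple roots in a window is a root.

Fix a finite set $I$ and a *type* map $t:I\to S$. For $J\subset I$ and a window $\Lambda$, put
$$
Y_J=\prod_{c\in J}G/\widehat P_{t(c)},\qquad J_\Lambda=\{c\in J\mid t(c)\in\Lambda\}.
$$
The group $G$ acts diagonally on $Y_J$. The base point $o=(e\widehat P_{t(c)})$ has the closed orbit
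$$
O_J=G\cdot o\cong G/P_J,\qquad P_J=\bigcap_{c\in J}\widehat P_{t(c)}.
$$
Every product of flag varieties of $G$ embeds equivariantly in some $Y_I$.

Subvarieties and subschemes will be closed and nonempty. The only $B$-fixed point of $Y_I$ is $o$, so by Borel's theorem every $B$-stable subscheme contains it. Such a subscheme is therefore connected, and it is smooth if it is smooth at $o$.

Let $K$ be a graph with vertex set $I$. Its **incidence scheme** $\mathcal I_K\subset Y_I$ is defined by the conditions
$$
(x_c,x_d)\in O_{\{c,d\}}\quad\text{for all edges }cd.
$$
For equal types this says $x_c=x_d$, and for $GL(n)$ it is an inclusion of subspaces. Subsets $J\subset I$ carry the induced graph, whose incidence scheme we write $\mathcal I_J\subset Y_J$.

If $\gamma$ is a positive root with support $\Lambda$, the weight space $(T_oY_I)_{-\gamma}$ is the space of functions $I_\Lambda\to\mathbb F$, and
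$$
(T_o\mathcal I_K)_{-\gamma}=\{\text{functions constant on each component of }I_\Lambda\}.\tag{1}
$$
A $G$-stable subvariety $X\subset Y_I$ has an *incidence graph* $K(X)$, whose edges are the pairs incident at every point of $X$. Thus $X\subset\mathcal I_{K(X)}$.

Next, call $\sigma\subset J$ a *flag* of a $G$-stable subvariety $X\subset Y_J$ if $X$ projects onto $O_\sigma$. The empty set is a flag. For a flag $\sigma$ and $c\notin J$, form the *extension*
$$
X\times_{O_\sigma}O_{\sigma\cup\{c\}}\ \subset\ Y_{J\cup\{c\}}.
$$
It is a Zariski-locally trivial bundle over $X$ with fiber $P_\sigma/P_{\sigma\cup\{c\}}$. A **Bott-Samelson tower over $I_0\subset I$** is a subvariety of $Y_I$ obtained from $O_{I_0}$ by successive extensions. Towers are smooth and irreducible.

Finally, a $T$-fixed point $z=(w_c\widehat P_{t(c)})$ has the **configuration variety** $\overline{G\cdot z}$. Put $\mu_c=w_c\varpi_{t(c)}$. A set $\sigma$ is a flag of $\overline{G\cdot z}$ exactly when the $\mu_c$, $c\in\sigma$, lie in one closed Weyl chamber.

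Given a flag $I_0$, we call $z$ *reduced over $I_0$* if $I$ can be ordered, beginning with $I_0$, so that each $c\notin I_0$ has a set $\sigma_c$ of earlier elements satisfying:

- **(R1)** The weights $\mu_d$, $d\in\sigma_c\cup\{c\}$, lie in one closed Weyl chamber.
- **(R2)** If a root $\alpha$ is orthogonal to $\mu_d$ for all $d\in\sigma_c$, and $(\mu_c,\alpha)<0$, then $(\mu_d,\alpha)\ge0$ for every $d$ earlier than $c$.

### 1.2 Isomorphism theorem

**Theorem 1.** *Let $X\subset Y_I$ be an irreducible $G$-stable subvariety, and $I_0$ any flag of $X$.*

*(i) $X$ is a tower over $I_0$ if and only if $X$ is smooth and $X=\mathcal I_{K(X)}$ as schemes.*

*(ii) If $X=\overline{G\cdot z}$ with $z$ fixed by $T$, then $X$ is a tower over $I_0$ if and only if $z$ is reduced over $I_0$.*

*(iii) If $G$ is simply laced and $X$ is smooth, then $X=\mathcal I_{K(X)}$. Hence, for simply-laced $G$, the variety $X$ is smooth if and only if it is a tower over $I_0$.*

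To treat a $B$-stable subvariety $Z\subset Y_I$, adjoin one index of each type, and pass to
$$
Z^+=G\times^BZ\ \subset\ G/B\times Y_I\ \subset\ Y_{S\sqcup I}.
$$
This is a bundle over $O_S=G/B$ with fiber $Z$. Call $Z$ a *flagged tower* if $Z^+$ is a tower over $S$. In other words, the extensions may use the members of the standard flag. Theorem 1 with $I_0=S$ gives:

**Corollary 2.** *Let $G$ be simply laced. A $B$-stable subvariety of $Y_I$ is smooth if and only if it is a flagged tower. It is then defined as a scheme by incidences among its coordinates and the standard flag. For a $T$-fixed point $z$, the variety $\overline{B\cdot z}$ is smooth if and only if $(eB,z)$ is reduced over $S$.*

**Example.** For a word $\bf i$, let $t(k)=i_k$, and let $\sigma_k$ consist of the most recent index of each type other than $i_k$. The flagged tower is the fiber product form of $Z_{\bf i}$. Take $\mu_k=s_{i_1}\cdots s_{i_k}\varpi_{i_k}$. Then (R1) holds, and the only root to be tested in (R2) is $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. So (R2) says that the gallery of $\bf i$ crosses no wall twice, that is, $\bf i$ is reduced. We recover the orbit and inclusion descriptions of [M, Theorems 1 and 7]. $\bullet$

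**Lemma 3.** *(a) Let $X\subset X'$ be $B$-stable subschemes of $Y_I$. If $X$ is smooth and $T_oX=T_oX'$, then $X=X'$.*

*(b) If every nonempty $I_\Lambda$ is connected in $K$, then $\mathcal I_K=O_I$. This applies to a complete graph, and to a path $a,b,c$ with $t(b)\in[t(a),t(c)]$.*

**Proof.** (a) The local ring of $X'$ at $o$ surjects onto a regular local ring of the same embedding dimension, so the two are equal. The support of the ideal of $X$ in $X'$ is closed, is $B$-stable and misses $o$. Hence it is empty.

(b) By (1), $O_I\subset\mathcal I_K$ have the same tangent space at $o$. $\bullet$

Thus the flags of $X$ are the cliques of $K(X)$. Also $K(X)$ is *transitive*: if $ab$ and $bc$ are edges, $a\ne c$, and $t(b)\in[t(a),t(c)]$, then $ac$ is an edge.

**Proof of Theorem 1(ii) and of "only if" in (i).** By Lemma 3(b), $O_{I_0}$ is an incidence scheme, and an extension amounts to making $\sigma\cup\{c\}$ a clique. So a tower $X$ equals $\mathcal I_K$ for some subgraph $K$ of $K(X)$, and therefore equals $\mathcal I_{K(X)}$.

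For (ii), fix an order and sets $\sigma_c$. Let $X_{<c}$ and $X_{\le c}$ be the projections of $X$ to the corresponding initial segments; these are again orbit closures. Condition (R1) says that the extension of $X_{<c}$ by $(\sigma_c,c)$ is defined and contains $X_{\le c}$. This extension is reduced and irreducible, of dimension $\dim X_{<c}+|N_c|$, where
$$
N_c=\{\alpha\mid(\mu_c,\alpha)<0,\ (\mu_d,\alpha)=0\text{ for }d\in\sigma_c\}.
$$
The root subgroup $U_\alpha$ fixes $z_d$ exactly when $(\mu_d,\alpha)\ge0$. Hence $\dim X_{\le c}=\dim X_{<c}+|M_c|$, where
$$
M_c=\{\alpha\mid(\mu_c,\alpha)<0,\ (\mu_d,\alpha)\ge0\text{ for all earlier }d\}.
$$
By (R1), $M_c\subset N_c$. So $X_{\le c}$ is the whole extension if and only if $M_c=N_c$, which is (R2). $\bullet$

The rest of (i) is proved in Sec 2, and (iii) in Sec 3.

### 1.3 Fixed loci

Let $\beta_1,\dots,\beta_m$ be positive roots forming a base of the system of all roots in their linear span. Let $A\subset T$ be the largest subtorus on which they are trivial. Its centralizer $H$ is a reductive group with simple roots $\beta_1,\dots,\beta_m$.

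**Lemma 4.** *Let $X\subset Y_I$ be smooth and $G$-stable, and let $y\in X$ be $T$-fixed. Each $Hy_c$ is a flag variety of $H$, and the scheme*
$$
X_{H,y}=X\cap\prod_{c\in I}Hy_c
$$
*is smooth and irreducible, with tangent space $(T_yX)^A$ at $y$. If $y_c,y_d$ are incident, then $O_{\{c,d\}}\cap(Hy_c\times Hy_d)=H\cdot(y_c,y_d)$ as schemes.*

**Proof.** The fixed scheme of a torus acting on a smooth variety is smooth, and its tangent spaces are the spaces of invariants [Iv]. In a flag variety of $G$, the $H$-orbit of a $T$-fixed point is closed, because its stabilizer contains a Borel subgroup of $H$. Its tangent space is the space of $A$-invariants, so it is a connected component of the fixed scheme.

Hence $\prod Hy_c$ is a component of $Y_I^A$, and $X_{H,y}$ is open in $X^A$. It is connected, being an $H$-stable subscheme of a product of flag varieties of $H$. The last assertion is the case $X=O_{\{c,d\}}$. $\bullet$

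For the standard Levi subgroup $H$ of a window $\Lambda$, the factors $Ho_c$ with $t(c)\notin\Lambda$ are points, and we omit them.

**Lemma 5.** *For such $H$, the incidence graph of $X_{H,o}$ is the subgraph of $K(X)$ induced on $I_\Lambda$.*

**Proof.** Edges persist by Lemma 4. Suppose $c,d\in I_\Lambda$, of types $i,j$, are not adjacent in $K(X)$. By the Bruhat decomposition, the image of $X$ in $Y_{\{c,d\}}$ contains a point $(o_c,wo_d)$, where $w\neq e$ is minimal in its double coset. Every reduced word of $w$ begins with $s_i$ and ends with $s_j$.

Fix one such word. Each letter after the first fails to commute with some earlier letter; otherwise it could be moved to the front, would equal $s_i$, and would cancel. Going backwards from the last letter, we find a subword that is a walk from $i$ to $j$ in $S$. Hence $w\ge v=s_i\cdots s_j$, the product along $[i,j]$.

The image of $X$ is closed and $B$-stable, so it contains $(o_c,vo_d)$. This pair is not incident, since $v\ne e$ is also minimal in its double coset. It is fixed by the unipotent radical $U$ of $HB$, so the fiber of $X$ over it contains a $U$-fixed point. The $U$-fixed points of $Y_I$ are the points of $\prod Ho_c$. Thus $x_c,x_d$ fail to be incident somewhere on $X_{H,o}$. $\bullet$

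## 2 Smooth incidence schemes

In this section $G$ need not be simply laced. Incidence schemes are products over the components of $S$, and a product of towers is a tower, so we assume $S$ is connected.

Call a graph $K$ *good* if it is transitive and $\mathcal I_K$ is smooth. By Lemma 4, its subgraph $I_\Lambda$ is then good for the Levi subgroup of $\Lambda$. Write $\operatorname{St}(d)$ for the set consisting of $d$ and its neighbors. By transitivity, a component of $I_{\{j\}}$ is a clique whose members all have the same star.

### 2.1 Forests

Let $j\notin\Lambda$ be a node adjacent to the window $\Lambda$. Define a simple bipartite graph $\Gamma(\Lambda,j)$ whose vertices are the components of $I_\Lambda$ and of $I_{\{j\}}$. Two of them are joined if some edge of $K$ runs between them.

**Lemma 6.** *If $\mathcal I_K$ is smooth, then $\Gamma(\Lambda,j)$ is a forest.*

**Proof.** Apply Lemma 4 at $o$, with $\beta_1=\sum_{i\in\Lambda}\alpha_i$ and $\beta_2=\alpha_j$. The vertices in $I_\Lambda$ acquire type 1, and those in $I_{\{j\}}$ type 2. Edges within a type become equalities. So the incidence scheme of $\Gamma(\Lambda,j)$ for the rank two group $H$ is smooth.

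The negative maximal unipotent subgroup of $H$, modulo the root subgroups of height at least 3, is a Heisenberg group. It has coordinates $x,y,z$, corresponding to $\beta_1,\beta_2,\beta_1+\beta_2$, such that $x$ and $y$ are additive and
$$
z(uv)=z(u)+z(v)+y(u)x(v).
$$
The functions $x,z$ descend to the big cell of type 1, and $y$ and $w=z-xy$ descend to the big cell of type 2. An edge $pq$, with $p$ of type 1, therefore imposes $z_p=w_q+x_py_q$ near $o$.

A cycle $p_1,q_1,\dots,p_m,q_m$, with $m\ge2$ and $p_{m+1}=p_1$, would give
$$
\sum_{s=1}^m y_{q_s}(x_{p_{s+1}}-x_{p_s})=0.
$$
By (1), the $x_p$ and $y_q$ have independent differentials at $o$. On a smooth variety they are then algebraically independent, a contradiction. $\bullet$

### 2.2 Convex sets

Call $J\subset I$ *convex* if, for every window $\Lambda$, any two vertices of $J_\Lambda$ joined by a path in $I_\Lambda$ are joined by a path in $J_\Lambda$. Cliques are convex, and a convex subset of a convex set is convex.

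**Lemma 7.** *A convex subset $J$ of a good graph is good.*

**Proof.** Transitivity is inherited. By (1), the map $T_o\mathcal I_K\to T_o\mathcal I_J$ is onto. So minimal generators of the maximal ideal of $\mathcal I_J$ at $o$ pull back to part of a regular system of parameters. They therefore satisfy no power series relation, and $\mathcal I_J$ is smooth at $o$. $\bullet$

A *cocycle* on a graph is an antisymmetric $\mathbb Q$-valued function $\phi$ on oriented edges whose sum around each triangle is zero. It is a *coboundary* if $\phi(a,b)=g(b)-g(a)$ for a function $g$ on the vertices.

**Proposition 8.** *Let $K$ be good. Then:*

*(a) $\operatorname{St}(d)$ is convex for every vertex $d$.*

*(b) For every window $\Lambda$, every cocycle on $I_\Lambda$ is a coboundary.*

**Proof.** We use induction on $|S|$, over all groups. If $|S|=1$, then $K$ is a disjoint union of cliques and both claims hold.

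(a) Fix a window $\Lambda$ and put $j=t(d)$. If $j\in\Lambda$, then $\operatorname{St}(d)_\Lambda$ is connected. Otherwise, by induction, we may assume that $S$ is the smallest window containing $\Lambda$ and $j$. Then $j$ is a leaf. Let $i$ be its neighbor, $S_0=S\setminus\{j\}$, and $U=\operatorname{St}(d)_{S_0}$. Transitivity gives, for $e\in I_{S_0}$:
$$
\text{if }a\in U,\ ae\text{ is an edge, and }t(a)\in[i,t(e)],\text{ then }e\in U.\tag{2}
$$

We now construct a good graph in which $d$ has type $i$. Let $E$ be the component of $d$ in $I_{\{j\}}$. Put $y_c=s_jo_c$ for $c\in E$, and $y_c=o_c$ otherwise. Since $s_j$ fixes $o_c$ when $t(c)\ne j$, we have $y\in\mathcal I_K$.

Let $H$ be the Levi subgroup of $S_0$. The weight $s_j\varpi_j=\varpi_j-\alpha_j$ is positive on $\alpha_i$ and orthogonal to the other simple roots of $H$. So $y_d$ is the base point of type $i$ for $H$. By Lemma 4, the graph induced on $I_{S_0}\cup\{d\}$, with $d$ reassigned to type $i$, has a smooth incidence scheme for $H$. (The other members of $E$ only repeat the coordinate $d$.)

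Add to this graph all missing edges $ab$ with $a,b\in U$ and $i\in[t(a),t(b)]$. Call these edges *new*, and the resulting graph $K'$. By Lemma 3(b), the incidence scheme is unchanged.

*$K'$ is transitive, hence good.* Consider edges $ab,bc$ of $K'$ with $t(b)\in[t(a),t(c)]$. Up to symmetry there are three cases.

- If $b=d$, then $ac$ is an edge by construction.
- If $a=d$, then $c\in U$, either because $bc$ is new or by (2).
- If $d$ does not occur, we may assume that $ab$ is new. Then $i\in[t(a),t(b)]$, so $t(b)\in[i,t(c)]$. As in the previous case $c\in U$, and so $ac$ is an edge.

*Every triangle of $K'$ lies in $U\cup\{d\}$ or is a triangle of $K$ in $I_{S_0}$.* Otherwise there is a triangle $a,b,e$ with $ab$ new and $e\notin U\cup\{d\}$. By (2), neither $t(a)$ nor $t(b)$ lies in $[i,t(e)]$. In particular $i$ is interior to $[t(a),t(b)]$, so it has degree three in $S$. Since $S$ is a Dynkin diagram of finite type, $S_0$ is then a path. It follows that $t(e)\in[t(a),t(b)]$. But then $ab$ is an edge of $K$, a contradiction.

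If $i\notin\Lambda$, the graphs $K$ and $K'$ agree on $I_\Lambda$. The claim then follows from (a) for $K'$.

If $i\in\Lambda$, then $\Lambda=S_0$. Let $h$ be the indicator function, on $I_\Lambda$, of a component of $U$ in $K$. Set $\phi(a,b)=h(b)-h(a)$ on the edges of $K$ in $I_\Lambda$, and $\phi=0$ on the other edges of $K'$. Then $\phi$ vanishes on all edges within $U\cup\{d\}$, so it is a cocycle on $K'$.

By (b) for $K'$, it is the coboundary of some $g$. Now $g$ is constant on $U\cup\{d\}$, while $h-g$ is constant on each component of $I_\Lambda$ in $K$. So $h$ agrees on any two vertices of $U$ joined in $I_\Lambda$. This proves (a).

(b) By induction we may take $\Lambda=S$. Choose a leaf $j$ and put $S_0=S\setminus\{j\}$. After subtracting a coboundary, a cocycle $\phi$ vanishes on the edges within $I_{S_0}$ and within $I_{\{j\}}$.

Let $E$ be a component of $I_{\{j\}}$ and $Q$ one of $I_{S_0}$. The vertices of the clique $E$ have the same neighbors in $Q$, and these neighbors form a connected set by (a). Hence $\phi$ takes one value on all edges from $E$ to $Q$. So $\phi$ descends to the forest $\Gamma(S_0,j)$, where it is a coboundary. $\bullet$

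### 2.3 Building the tower

For a clique $\sigma$, put $\operatorname{St}(\sigma)=\bigcap_{d\in\sigma}\operatorname{St}(d)$, with $\operatorname{St}(\emptyset)=I$.

**Lemma 9.** *Let $K$ be good, $J$ convex, and $\Lambda$ a window. Let $\sigma\subset J$ be a clique whose types lie outside $\Lambda$ and are adjacent to it. If $c\in\operatorname{St}(\sigma)_\Lambda$ is joined to $J$ by a path in $I_\Lambda$, then it is joined to $J$ by a path in $\operatorname{St}(\sigma)_\Lambda$.*

**Proof.** We use induction on $|\sigma|$, the empty case being trivial. Take $d\in\sigma$, of type $j$. Let $E$ be its component in $I_{\{j\}}$, and let $Q$ be the component of $c$ in $I_\Lambda$. By hypothesis $Q$ contains some $e\in J$.

By convexity, $d$ and $e$ are joined in $J_{\Lambda\cup\{j\}}$. This path gives a walk from $E$ to $Q$ in the forest $\Gamma(\Lambda,j)$, and the walk must use the edge $EQ$. So $d$ has a neighbor $e'\in J\cap Q$. By Proposition 8(a), $c$ is joined to $e'$ in $\operatorname{St}(d)_\Lambda$.

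Both $\operatorname{St}(d)$ and $J$ are good, by Lemma 7. Proposition 8(a) for $J$ shows that $J\cap\operatorname{St}(d)$ is convex in $J$, hence in $I$, hence in $\operatorname{St}(d)$. Now apply induction to the graph $\operatorname{St}(d)$, the convex set $J\cap\operatorname{St}(d)$ and the clique $\sigma\setminus\{d\}$. $\bullet$

**Proposition 10.** *Let $K$ be good and $J\ne I$ convex. There are $c\notin J$ and a clique $\sigma\subset J$ such that $J\cup\{c\}$ is convex and*
$$
\mathcal I_{J\cup\{c\}}=\mathcal I_J\times_{O_\sigma}O_{\sigma\cup\{c\}}.
$$

**Proof.** Consider the pairs $(c,\sigma)$ with $c\notin J$, $\sigma\subset J$, and $\sigma\cup\{c\}$ a clique. Attach to each the component $\Lambda$ of $S\setminus t(\sigma)$ containing $t(c)$, with $\Lambda=\emptyset$ if $t(c)\in t(\sigma)$. Choose a pair with $|\Lambda|$ minimal.

If $\Lambda\ne\emptyset$, discard from $\sigma$ the vertices whose types are not adjacent to $\Lambda$. This does not change $\Lambda$. We claim that $c$ is not joined to $J$ in $I_\Lambda$. Otherwise Lemma 9 gives an edge $c'e$ in $\operatorname{St}(\sigma)_\Lambda$ with $c'\notin J$ and $e\in J$. The set attached to $(c',\sigma\cup\{e\})$ lies in $\Lambda\setminus\{t(e)\}$, contrary to minimality.

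Now let $\Theta$ be any window containing $t(c)$. If $\Theta$ meets $t(\sigma)$, then $c$ has a neighbor in $\sigma_\Theta$. If not, then $\Theta\subset\Lambda$, and $c$ is not joined to $J$ in $I_\Theta$. Since $J$ is convex, it follows that $J\cup\{c\}$ is convex. It also follows that deleting the edges from $c$ to $J\setminus\sigma$ does not change the components of $(J\cup\{c\})_\Theta$.

The graph after this deletion has the stated fiber product as its incidence scheme. That scheme contains $\mathcal I_{J\cup\{c\}}$, which is smooth by Lemma 7, and they have the same tangent space at $o$ by (1). Lemma 3(a) shows they are equal. $\bullet$

**Proof of "if" in Theorem 1(i).** The graph $K(X)$ is good, the clique $I_0$ is convex, and $\mathcal I_{I_0}=O_{I_0}$. Apply Proposition 10 repeatedly. $\bullet$

## 3 Tangent spaces

### 3.1 Type $A$

Let $G=GL(n)$, so that a point of $Y_I$ is a tuple of subspaces $V_c\subset\mathbb F^n$ with $\dim V_c=t(c)$. In this subsection smoothness is not assumed.

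Let $W^{n-1}\subset\dots\subset W^1$ be a flag, with $W^k$ of codimension $k$, such that each $W^{t(c)}$ is a complement to $V_c$. Let $\Pi_c$ be the projector onto $V_c$ along $W^{t(c)}$. Then
$$
\Pi_c\Pi_d=\Pi_c\ \text{ if }t(c)\le t(d),\qquad \Pi_c\Pi_d=\Pi_d\ \text{ if }V_d\subset V_c.\tag{3}
$$
These rules shorten any product of projectors to a *normal word* $\Pi_{c_1}\cdots\Pi_{c_m}$, $m\geq0$: one with $t(c_s)>t(c_{s+1})$ and $V_{c_{s+1}}\not\subset V_{c_s}$ for all $s$.

**Lemma 11.** *For fixed distinct subspaces $V_c$, the normal words are linearly independent as functions of the flag $W$.*

**Proof.** Write $W^k=\langle u_{k+1},\dots,u_n\rangle$. Fix a basis of each $V_c$, and put $\delta_c=\det(V_c,u_{t(c)+1},\dots,u_n)$. By Cramer's rule, $M_c=\delta_c\Pi_c$ is polynomial in the vectors $u_a$. A linear relation among normal words, multiplied by $\prod_c\delta_c$, is therefore a polynomial identity in $u$.

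Let $\Pi_{c_1}\cdots\Pi_{c_m}$ be a longest word with nonzero coefficient; clearly $m\ge1$. Put $k_s=t(c_s)$. Define $E_a=V_{c_s}$ if $a=k_s+1$, and $E_a=\mathbb F^n$ otherwise. Restrict the identity to $u\in\prod E_a$.

There all $\delta_{c_s}$ vanish. Every other word in the relation omits some $c_s$, so its term vanishes. Thus
$$
\Big(\prod_{c\notin\{c_1,\dots,c_m\}}\delta_c\Big)\,M_{c_1}\cdots M_{c_m}=0.
$$
Cramer's rule now reads
$$
M_{c_s}(v)=-\phi_s(v)\,u_{k_s+1},\qquad \phi_s(v)=\det(V_{c_s},v,u_{k_s+2},\dots,u_n).
$$
For a contradiction it suffices to show that none of the following vanishes identically on the vector space $\prod E_a$: the remaining $\delta_c$, the numbers $\phi_s(u_{k_{s+1}+1})$ for $s<m$, and the linear form $\phi_m$.

Since the word is normal, $E_a\not\subset E_{a+1}$ whenever $E_{a+1}\ne\mathbb F^n$. We claim that a subspace $L\ne E_a$ of dimension $a-1$ has a complement spanned by vectors $u_b\in E_b$, $a\le b\le n$. Indeed, $E_a\not\subset L$ because $\dim E_a\ge a-1$. Choose $u_a\in E_a$ outside $L$, and also outside $E_{a+1}$ if $a<n$ and $E_{a+1}$ is proper. If $a<n$, then $L+\langle u_a\rangle\ne E_{a+1}$, and we continue.

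Taking $L=V_c$ handles the remaining $\delta_c$. For $\phi_s$, choose $v\in V_{c_{s+1}}\setminus V_{c_s}$, or any $v\notin V_{c_m}$ if $s=m$. Take $L=V_{c_s}+\langle v\rangle$. Either $L=\mathbb F^n$, or $L$ is proper and contains $E_{k_s+1}$, so that $L\ne E_{k_s+2}$ and the claim applies. $\bullet$

**Theorem 12.** *Let $X\subset Y_I$ be any irreducible $GL(n)$-stable subvariety, and $K=K(X)$. Then $T_oX=T_o\mathcal I_K$.*

For Schubert varieties this is the tangent space formula of Lakshmibai and Seshadri [LS] at the identity.

**Proof.** After dropping repeated coordinates, no edge joins vertices of equal type. Take $W^k=\langle e_{k+1},\dots,e_n\rangle$. The entries $(\Pi_c)_{ab}$ with $b\le t(c)<a$ are coordinates on a $T$-stable affine neighborhood $Y^\circ$ of $o$. Their weights are roots. So it suffices to show that a polynomial $f$ of weight $\alpha_p+\dots+\alpha_{q-1}$ which vanishes on $X\cap Y^\circ$ lies in the ideal of $\mathcal I_K\cap Y^\circ$.

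Each monomial of $f$ has the form $\prod_s(\Pi_{c_s})_{a_{s-1}a_s}$ with $q=a_0>\dots>a_m=p$. If $e_{ab}$ denote the matrix units, $f\,e_{qp}$ is thus a combination of products
$$
e_{a_0a_0}\Pi_{c_1}e_{a_1a_1}\cdots\Pi_{c_m}e_{a_ma_m}.
$$
Each $e_{aa}$ is a difference of projectors onto members of the standard flag, allowing $0$ and $\mathbb F^n$. So there is a noncommutative polynomial $r$, in the projectors of a point of $Y_I\times G/B$, which equals $f\,e_{qp}$ on $Y^\circ\times\{eB\}$.

The group $G$ preserves $X$ and is transitive on pairs of opposite flags. Hence $r$ vanishes at every point of $X\times G/B$, for every admissible $W$. Since $X\times G/B$ is irreducible, its general point has no inclusions other than those of $K$ and those within the flag. By Lemma 11, the rules (3) for these inclusions reduce $r$ formally to zero.

The same rules hold over the coordinate ring of $\mathcal I_K\cap Y^\circ$, with the standard flag. So $f$ is zero in that ring. $\bullet$

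### 3.2 Simply-laced groups

Now let $G$ be simply laced, with roots of squared length 2.

**Lemma 13.** *Let $\gamma$ be a positive root whose support is not a path. There are pairwise orthogonal positive roots $\eta_1,\eta_2,\eta_3$ with $(\gamma,\eta_a)=1$, such that the roots $\gamma-\eta_a-\eta_b$, $a\neq b$, are positive.*

**Proof.** We use induction on height. Choose $j$ with $(\gamma,\alpha_j)=1$. Then $\gamma'=s_j\gamma=\gamma-\alpha_j$ is positive, and $(\gamma',\alpha_j)=-1$.

Suppose the support of $\gamma'$ is not a path, and take $\eta'_1,\eta'_2,\eta'_3$ for $\gamma'$. The six roots $\eta'_a$ and $\gamma'-\eta'_a-\eta'_b$ have inner product 1 or 0 with $\gamma'$. None of them is $\alpha_j$, so $s_j$ keeps them positive. Take $\eta_a=s_j\eta_a'$.

If the support of $\gamma'$ is a path, then $\gamma'$ is the sum of its simple roots, and $j$ lies off the path. By the hypothesis on $\gamma$, it is attached to an interior node. So $\gamma$ is the sum of the simple roots of a tree with three leaves, and we take those leaves. $\bullet$

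**Proof of Theorem 1(iii).** Let $K=K(X)$. By Lemma 3(a), it suffices to prove $(T_oX)_{-\gamma}=(T_o\mathcal I_K)_{-\gamma}$ for each positive root $\gamma$. We use induction on height. By Lemmas 4 and 5 we may assume that $\gamma$ has support $S$. If $S$ is a path, Theorem 12 applies. Assume it is not, and call the components of $K$ *blocks*.

A *splitting* is a sequence $\boldsymbol\beta=(\beta_1,\dots,\beta_m)$ of positive roots with sum $\gamma$, where $m=2$ or $3$, forming in this order a base of type $A_m$. The roots in their span form an irreducible simply-laced system of rank $m$, which must be this $A_m$. So Lemma 4 applies at $o$.

The orbit $Ho_c$ is a variety of partial flags in $\mathbb F^{m+1}$. It has one subspace $V_{c,a}$ of dimension $a$ for each $a$ such that $t(c)$ lies in the support of $\beta_a$, and there is at least one such $a$. Thus $X_{H,o}$ is a smooth $H$-stable subvariety of a product of Grassmannians indexed by the pairs $(c,a)$. Let $K_{\boldsymbol\beta}$ be its incidence graph. By Theorem 12 and Lemma 3(a), $X_{H,o}$ is the incidence scheme of $K_{\boldsymbol\beta}$.

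By Lemma 4, the pairs over a block span a connected subgraph of $K_{\boldsymbol\beta}$. Call an edge between different blocks a *bridge*. Then (1) gives
$$
(T_oX)_{-\gamma}=\{\text{functions on the blocks that are constant along bridges}\}.\tag{4}
$$
It remains to show that some splitting has no bridges.

An edge from $(c,a)$ to $(d,b)$, with $a\le b$, forces tangent vectors of weight $-(\beta_a+\dots+\beta_b)$ to agree at $c$ and $d$. For roots lower than $\gamma$, the indicator function of a block gives a tangent vector, by induction. So *every bridge joins dimension $1$ to dimension $m$.*

Let $R(\boldsymbol\beta)$ be the set of ordered pairs of blocks joined by a bridge, with the end of dimension 1 listed first. It has four properties.

(a) By (4), the equivalence relation generated by $R(\boldsymbol\beta)$ is independent of the splitting.

(b) For $m=2$, the set $R(\boldsymbol\beta)$ is an orientation of a forest on the blocks. Indeed, after equal subspaces are identified, $K_{\boldsymbol\beta}$ is a forest by Lemma 6, and the blocks span disjoint subtrees. In particular $R(\boldsymbol\beta)$ never contains a pair together with its reverse.

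(c) $R(\beta_2,\beta_1)$ is the reverse of $R(\beta_1,\beta_2)$, since reordering the base interchanges the two types.

(d) For $m=3$,
$$
R(\beta_1,\beta_2+\beta_3)=R(\beta_1,\beta_2,\beta_3)=R(\beta_1+\beta_2,\beta_3).
$$
To see this, note that the two rank two subgroups act on $\langle e_1,e_2,e_4\rangle$ and $\langle e_1,e_3,e_4\rangle$ in $\mathbb F^4$. On either fixed locus, an inclusion $V_{c,1}\subset V_{d,3}$ restricts to an inclusion of the 1-dimensional subspace of $c$ in the 2-dimensional subspace of $d$. So the middle set is contained in each outer set. By (a) and (b), the containments are equalities.

Now take $\eta_1,\eta_2,\eta_3$ from Lemma 13, and put $R_a=R(\eta_a,\gamma-\eta_a)$. For $a\ne b$, the sequence $(\eta_a,\gamma-\eta_a-\eta_b,\eta_b)$ is a splitting. By (d) and (c), $R_a$ is the reverse of $R_b$. Going around the three indices, we find that $R_1$ is its own reverse. By (b) it is empty. This completes the proof of Theorem 1. $\bullet$

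## 4 The case of $GL(n)$

For $GL(n)$, an extension chooses a new subspace freely between two nested earlier ones, where $0$ and $\mathbb F^n$ are always available. Towers are thus iterated Grassmannian bundles.

### 4.1 Posets

Let $P$ be a finite poset with a strictly increasing function $t:P\to\{1,\dots,n-1\}$. Let $\mathcal I_P$ be the scheme of tuples $(V_c)$ with $\dim V_c=t(c)$ and $V_c\subset V_d$ for $c<d$. Let $\widehat P$ be $P$ with a bottom $\hat0$ and a top $\hat1$ adjoined, corresponding to $0$ and $\mathbb F^n$.

A *crown* is a subposet $a_1<b_1>a_2<b_2>\dots<b_m>a_1$, with $m\ge3$ and no other comparabilities. A finite lattice is *dismantlable* if it has a chain of sublattices of every size. Kelly and Rival [KR] proved that a finite lattice is dismantlable if and only if it contains no crown.

**Theorem 14.** *The following are equivalent.*

*(i) The scheme $\mathcal I_P$ is smooth.*

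*(ii) Its reduced variety is smooth.*

*(iii) $\widehat P$ can be listed, beginning with $\hat0,\hat1$, so that each $c\in P$ has a greatest earlier element below it and a least earlier element above it.*

*(iv) $\widehat P$ is a lattice with no crown.*

**Proof.** Under (iii), $\mathcal I_P$ is an iterated Grassmannian bundle. This gives (i), and hence (ii).

For the converse, first note that if $V_c\subset V_d$ at every point of $\mathcal I_P$, then $c\le d$. Indeed, we get a point of $\mathcal I_P$ by taking $V_a=\langle e_n,e_1,\dots,e_{t(a)-1}\rangle$ for $a\ge c$, and $V_a=\langle e_1,\dots,e_{t(a)}\rangle$ otherwise.

Under (ii), the reduced variety is a tower by Theorem 1. So each $V_c$ is chosen freely between earlier subspaces $V_a$ and $V_b$, with $a<c<b$. If $d<c$ is earlier, then $V_d$ lies in every possible $V_c$, hence in $V_a$. So $d\le a$. Dually, every earlier $d>c$ satisfies $d\ge b$. This is (iii).

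Adjoining an element as in (iii) to a lattice gives a lattice containing the old one as a sublattice. So (iii) makes $\widehat P$ a dismantlable lattice. Conversely, adjoin $\hat0,\hat1$ to each member of a dismantling chain of sublattices. At each step, the join of the earlier elements below the new one is itself earlier, and dually. This gives (iii). Now apply [KR]. $\bullet$

### 4.2 Subset families

Let $D$ be a family of nonempty proper subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. Let $z_D$ be the corresponding tuple of coordinate subspaces, and $\mathcal F_D=\overline{G\cdot z_D}$. Put
$$
D_{pq}=\{C\in D\mid p\le|C|\le q\},\qquad D^{ab}=\{C\in D\mid a\in C,\ b\notin C\}.
$$
Write $\kappa$ for the number of components of the comparability graph of a family.

**Theorem 15.** *For every family $D$,*
$$
\dim T_o\mathcal F_D=\sum_{1\le p\le q<n}\kappa(D_{pq}),\qquad \dim\mathcal F_D=\#\{(a,b)\mid D^{ab}\ne\emptyset\}.
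$$
*The following are equivalent.*

*(i) $\mathcal F_D$ is smooth.*

*(ii) The two numbers above are equal.*

*(iii) $D\cup\{\emptyset,[n]\}$ is a lattice with no crown, and every nonempty $D^{ab}$ is connected.*

*(iv) $D\cup\{\emptyset,[n]\}$ can be listed, beginning with $\emptyset,[n]$, so that each $C\in D$ has earlier sets $A\subset C\subset A'$ for which every earlier set meeting $C\setminus A$ contains $A'\setminus C$.*

*In this case $\mathcal F_D=\mathcal I_D$ as schemes.*

**Proof.** The graph $K(\mathcal F_D)$ is the comparability graph of $D$, so the first formula follows from Theorem 12 and (1). The second counts the root subgroups that move $z_D$. Hence (i) and (ii) are equivalent.

Condition (iv) spells out that $z_D$ is reduced over the empty flag. Its equivalence with (i), and the last assertion, follow from Theorem 1.

Finally, the tangent vectors to $\mathcal I_D$ at $z_D$ in the direction $e_a\mapsto e_b$ are the functions on $D^{ab}$ constant on components. So $\dim T_{z_D}\mathcal I_D=\sum_{a,b}\kappa(D^{ab})$. By Theorem 14, condition (iii) says that $\mathcal I_D$ is smooth of dimension $\dim\mathcal F_D$. As a smooth $\mathcal I_D$ is irreducible, this means that it is smooth and equal to $\mathcal F_D$, which is equivalent to (i). $\bullet$

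For the flagged variety $\overline{B\cdot z_D}$, apply the theorem to $D\cup\{[1],\dots,[n-1]\}$. The rank conditions of [M, Conjecture 8] hold on $\mathcal F_D$ and include the inclusions, so they define every smooth $\mathcal F_D$ as a scheme.

**Examples.** (a) For $n=4$, the list
$$
D=\{13,\ 1,\ 3,\ 123,\ 134,\ 12,\ 23,\ 34,\ 14\}
$$
satisfies (iv). It gives the tower in the Introduction. Since it contains both complementary pairs $12,34$ and $23,14$, no relabeling makes it strongly separated in the sense of [M, Sec 3.2].

(b) For $n=3$, the family $\{1,2,3,12,13,23\}$ is a crown. The space of triangles has dimension 6 and a tangent space of dimension $3+3+1=7$.

(c) For $n=4$, the family $\{12,13\}$ gives a lattice with no crown, but $D^{14}$ is disconnected. The variety of pairs of meeting lines in $\mathbb P^3$ is singular. $\bullet$

## 5 Appendix: Multiple bonds

**Proposition 16.** *If $G$ is not simply laced, there is a smooth variety $\overline{B\cdot z}$, with $z$ fixed by $T$, which is not a flagged tower.*

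**Proof.** We may take $G$ semisimple and simply connected. Choose adjacent simple roots, $\alpha_i$ short and $\alpha_j$ long, and let $z=s_js_i\widehat P_i$. Embed $G/\widehat P_i$ by the Weyl module of highest weight $\varpi_i$, with highest vector $v$. The Schubert curve of $s_i$ is the line spanned by $v$ and $s_iv$.

The $SL(2)$ of $\alpha_j$ fixes $v$. Since $\langle s_i\varpi_i,\alpha_j^\vee\rangle=1$, the vector $s_iv$ generates a two-dimensional module for it. The translates of the line therefore sweep out a plane, and $\overline{B\cdot z}\cong\mathbb P^2$.

A flagged tower in $G/\widehat P_i$ is the orbit of $o$ under a standard parabolic subgroup. If this orbit contains $z$, the Levi subgroup contains both $\alpha_i$ and $\alpha_j$. The orbit then has dimension at least 3. $\bullet$

So Theorem 1(iii) holds for exactly the simply-laced groups. In view of [RS], one may expect a classification for the other groups in which arbitrary smooth Schubert varieties of the $G/\widehat P_i$ are allowed as fibers. We have not proved this.

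## References

[BB] S. Billey and T. Braden, Lower bounds for Kazhdan-Lusztig polynomials from patterns, *Transform. Groups* 8 (2003).

[BP] S. Billey and A. Postnikov, Smoothness of Schubert varieties via patterns in root subsystems, *Adv. Appl. Math.* 34 (2005).

[EPTY] L. Escobar, O. Pechenik, B. E. Tenner and A. Yong, Rhombic tilings and Bott-Samelson varieties, *Proc. Amer. Math. Soc.* 146 (2018).

[GR] V. Gasharov and V. Reiner, Cohomology of smooth Schubert varieties in partial flag manifolds, *J. London Math. Soc.* 66 (2002).

[HJO] Y. Huang, R. Jiang and A. Oblomkov, Quot scheme of points on torus knot singularities, arXiv:2608.16086.

[Iv] B. Iversen, A fixed point formula for action of tori on algebraic varieties, *Invent. Math.* 16 (1972).

[KR] D. Kelly and I. Rival, Crowns, fences, and dismantlable lattices, *Canad. J. Math.* 26 (1974).

[LS] V. Lakshmibai and C. S. Seshadri, Singular locus of a Schubert variety, *Bull. Amer. Math. Soc.* 11 (1984).

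[M] P. Magyar, Bott-Samelson varieties and configuration spaces, arXiv:alg-geom/9611019.

[MSS] S. Margolis, F. Saliola and B. Steinberg, Combinatorial topology and the global dimension of algebras arising in combinatorics, *J. Eur. Math. Soc.* 17 (2015).

[RS] E. Richmond and W. Slofstra, Billey-Postnikov decompositions and the fibre bundle structure of Schubert varieties, *Math. Ann.* 366 (2016).

[Ry] K. Ryan, On Schubert varieties in the flag manifold of $Sl(n,\mathbb C)$, *Math. Ann.* 276 (1987).

[TY] R. Tarjan and M. Yannakakis, Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs, *SIAM J. Comput.* 13 (1984).

[V] R. Vakil, A geometric Littlewood-Richardson rule, *Ann. of Math.* 164 (2006).

[W] J. Wolper, A combinatorial approach to the singularities of Schubert varieties, *Adv. Math.* 76 (1989).
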